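\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\HH{{\bf H}}
\def\cK{{\mathcal K}}
\def\md{{\mathcal D}}
\def\eps{\varepsilon}
\def\set#1{\left\{#1\right\}}
\def\abs#1{\left|#1\right|}
\def\reg{{\rm reg}}
\def\Tor{{\rm Tor}}
\def\Gr{{\rm Gr}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\title[Homology of discriminant Milnor fibres]{Homology of discriminant
Milnor fibres and centralizers of regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give one formula, valid for every finite real reflection group $W$, for
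the homology of the Milnor fibre of the discriminant in $V/W$, degree by
degree and eigenvalue by eigenvalue. The monodromy eigenvalue $-\zeta$ can
occur only if some $w\in W$ has a regular eigenvector with eigenvalue
$\zeta$. Its eigenspace is then an isotypic component of the cohomology of
the hyperplane complement of the centralizer of $w$, with the degrees
reversed. The proof makes no use of the classification. As a consequence we
obtain, for real groups, a case-free proof of a vanishing theorem of Denham
and Lemire. We also compute the corresponding homology for all unreduced
discriminant polynomials of the groups $G(r,p,n)$, $n\geq3$.
\end{abstract}
\maketitle

\section{Summary}
Let $G$ be a finite reflection group on $V=\C^n$, with hyperplane complement
$M$, and let $U$ be the image of $M$ in $\P(V)$. Choose a linear form
$\alpha_H$ for each reflecting hyperplane $H$, and write $e_H$ for the order
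of its pointwise stabilizer. The discriminant $\delta=\prod_H\alpha_H^{e_H}$
is invariant, of degree $m$, say. Its Milnor fibre $F=\delta^{-1}(1)$
carries an action of $\Gamma=G\times C_m$, where the cyclic group $C_m$ is
generated by the monodromy. The quotient $F/G$ is the Milnor fibre of the
discriminant hypersurface in $V/G$, and $H_*(F/G)=H_*(F)^G$. Coefficients
are complex unless we say otherwise.

Denef and Loeser~\cite{delo} found the zeta function of the monodromy by
means of Springer's regular elements. Denham and Lemire~\cite{dele} refined
this to the Euler characteristic of $F$ as a virtual character of $\Gamma$,
with coefficients determined by the centralizers of regular elements. They
found by a case analysis that most of the coefficients vanish, and asked for
a conceptual reason.

An Euler characteristic loses the homological degrees, and with them every
class that cancels. For real groups, the homology of $F/G$ has been computed
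one type at a time, by Frenkel~\cite{fre}, by De~Concini, Procesi and
Salvetti~\cite{dps}, and by these authors with Stumbo~\cite{dpss}; see
also~\cite{pasa}, and~\cite{bfw} for a cell complex. The outcome is a list
of formulas and tables. Dimca and Lehrer~\cite{dile} determine the whole
$\Gamma$-module for some groups of low rank.

Here we show that, for a real group $W$, the centralizers of regular elements
determine the homology of $F/W$ itself. If $w\in W$ has a regular eigenvector
with eigenvalue $\zeta$, then (Theorem~\ref{th:main})
$$
H_k(F/W)_{-\zeta}\;\cong\;H^{\kappa(w)-1-k}\bigl(U(w,\zeta)\bigr)^{\eps_w},
$$
and the remaining eigenspaces are zero. On the right, $U(w,\zeta)$ is the
projective hyperplane complement of the centralizer $C_W(w)$, the integer
$\kappa(w)$ is the codimension of the fixed space of $w$, and $\eps_w$ is the
determinant of $C_W(w)$ on that fixed space.

This is a duality, and it is different in kind from the fixed point formula
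behind~\cite{delo,dele}. There, a regular element of order $d$ contributes
the eigenvalues of order dividing $m/d$. Here it accounts for the eigenvalue
$-\zeta$, with $\zeta$ of order $d$. Playing one description against the
other answers the question of Denham and Lemire for real groups
(Corollary~\ref{cor:vanish}). It also gives a homological meaning to the
orbifold Euler characteristic that they compute (Section~\ref{sec:orb}).

The formula does not hold as it stands for all complex groups. For the
infinite family we compute the homology directly
(Theorem~\ref{th:family}). We do not determine the isotypic components of
$H_*(F)$ that belong to nonlinear characters. For real groups the individual
Betti numbers of $F/W$ were known; to our knowledge the formula and its proof
are new.

\section{Regular elements}\label{sec:spr}
Until Section~\ref{sec:family}, $W$ is a finite real reflection group acting
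essentially on $V_\R=\R^n$, $n\geq1$, with complexification $V$ and degrees
$d_1,\ldots,d_n$. Let $V(w,\zeta)$ be the $\zeta$-eigenspace of $w\in W$, and
put
$$
M(w,\zeta)=M\cap V(w,\zeta).
$$
We call $(w,\zeta)$ a {\em regular pair} if this set is nonempty, and then we
also say that $\zeta$ and its order are {\em regular}. Let
$a(e)=\abs{\set{i:e\mid d_i}}$.

\begin{theorem}[Springer {\cite[4.2]{spr}}]\label{th:spr}
Suppose $(w,\zeta)$ is a regular pair and $\zeta$ has order $e$.
\begin{enumerate}
\item[(a)] If $(w',\zeta)$ is also regular, then $w'$ is conjugate to $w$.
\item[(b)] $\dim V(w,\zeta)=a(e)$. In particular, $e$ divides a degree.
\item[(c)] $C_W(w)$ acts on $V(w,\zeta)$ as a reflection group, and its
degrees are the $d_i$ divisible by $e$.
\item[(d)] The eigenvalues of $w$ are $\zeta^{1-d_1},\ldots,\zeta^{1-d_n}$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 2.5]{delo} or \cite[Corollary 5.8]{leh95}, $M(w,\zeta)$ is
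the hyperplane complement of the reflection group in (c). We write
$U(w,\zeta)$ for its image in $\P(V)$. As $C_W(w)$-modules,
\begin{equation}\label{eq:decone}
H^j(M(w,\zeta))\cong H^j(U(w,\zeta))\oplus H^{j-1}(U(w,\zeta)).
\end{equation}
Like the $j$th cohomology of any hyperplane complement, $H^j(M(w,\zeta))$ is
pure of weight $2j$; see~\cite{bri,sha}.

\begin{definition}
For $w\in W$, let $Z_w\subseteq V_\R$ be the fixed space of $w$. Put
$\kappa(w)=n-\dim Z_w$, and define a character
$\eps_w:C_W(w)\to\set{\pm1}$ by $\eps_w(g)=\det(g|_{Z_w})$. If $E$ is a
$C_W(w)$-module, $E^{\eps_w}$ denotes its $\eps_w$-isotypic component.
\end{definition}

For a regular pair, Theorem~\ref{th:spr}(d) gives
$\kappa(w)=\abs{\set{i:e\nmid d_i-1}}$.

\section{Monodromy eigenspaces}\label{sec:main}
Write $H_k(F/W)_t$ for the $t$-eigenspace of the monodromy. The discriminant
defines a fibration $M/W\to\C^*$ with fibre $F/W$. Let $\C_t$ be the pullback
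to $M/W$ of the rank one local system on $\C^*$ with monodromy $t$. The
monodromy of the fibration has finite order and is defined over $\Q$, so the
Wang sequence gives
\begin{equation}\label{eq:wang}
\dim H_k(M/W,\C_t)=\dim H_k(F/W)_t+\dim H_{k-1}(F/W)_t.
\end{equation}

\begin{theorem}\label{th:main}
Let $W$ be a finite real reflection group and $\zeta$ a root of unity.
\begin{enumerate}
\item[(a)] If $\zeta$ is not regular, then $H_*(M/W,\C_{-\zeta})$ and
$H_*(F/W)_{-\zeta}$ are zero.
\item[(b)] If $(w,\zeta)$ is a regular pair, then for every $k$ there are
isomorphisms of vector spaces
\begin{align*}
H_k(M/W,\C_{-\zeta})&\cong H^{\kappa(w)-k}\bigl(M(w,\zeta)\bigr)^{\eps_w},\\
H_k(F/W)_{-\zeta}&\cong H^{\kappa(w)-1-k}\bigl(U(w,\zeta)\bigr)^{\eps_w}.
\end{align*}
\end{enumerate}
\end{theorem}

The right-hand sides are isotypic components of Orlik--Solomon algebras, so
they depend only on the action of $C_W(w)$ on its intersection lattice and on
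$\eps_w$.

\begin{corollary}\label{cor:first}
Let $W$ be as above.
\begin{enumerate}
\item[(a)] If $(w,\zeta)$ is regular and $\zeta$ has order $e$, then
$-\zeta$ can be an eigenvalue on $H_k(F/W)$ only for
$\kappa(w)-a(e)\leq k\leq\kappa(w)-1$.
\item[(b)] The eigenvalues on $H_{n-1}(F/W)$ are simple. They are the
numbers $-\zeta$ for which the order of $\zeta$ is regular and divides none
of $d_1-1,\ldots,d_n-1$.
\item[(c)] If $-1\in W$, then $\dim H_k(M/W)=\dim H_{n-k}(M/W)$ for all $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The variety $U(w,\zeta)$ is connected and affine of dimension $a(e)-1$, which
gives (a). For $k=n-1$ the group in Theorem~\ref{th:main}(b) vanishes unless
$\kappa(w)=n$. In that case $\eps_w$ is trivial and the group is
$H^0(U(w,\zeta))$. This gives (b). For (c), use the pair $(-1,-1)$.
\end{proof}

\begin{example}
Take $W=S_N$ and $e\geq2$. The number $e$ is regular when $N=ke$ or $ke+1$,
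and $w$ is then a product of $k$ disjoint $e$-cycles. We have
$\kappa(w)=k(e-1)$ and $C_W(w)=G(e,1,k)$, and $\eps_w$ is the sign of the
induced permutation of the cycles. So $H^*(M(w,\zeta))^{\eps_w}$ is the
alternating part of the cohomology of the ordered configuration space of $k$
points in $\C^*$. This has dimension one in degrees $k-1$ and $k$, and is
otherwise zero. Hence $-\zeta$ occurs exactly once in $H_*(F/W)$, in degree
$k(e-2)$, as found in~\cite{fre,dps}.
\end{example}

\begin{example}\label{ex:e8}
Take $W$ of type $E_8$. For each regular $e>1$ we have $\kappa(w)=8$, so
$\eps_w$ is trivial. The table lists the centralizers, the Poincar\'e
polynomials of $U(w,\zeta)/C_W(w)$ (see~\cite{leh04,dpr}), and the resulting
degrees in which $-\zeta$ occurs.
$$
\begin{array}{|c|c|c|c|}\hline
e & C_W(w) & \text{Poincar\'e polynomial} & \text{degrees}\\ \hline
2 & E_8 & 1+x^7 & 7,\ 0\\
4 & G_{31} & 1+x^3 & 7,\ 4\\
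8,\ 12 & G_9,\ G_{10} & 1+x & 7,\ 6\\
3,\ 6 & G_{32} & 1 & 7\\
5,\ 10 & G_{16} & 1 & 7\\
15,\ 20,\ 24,\ 30 & \text{cyclic} & 1 & 7\\ \hline
\end{array}
$$
For $e=1$ we have $\kappa(w)=0$ and there is no contribution. Thus $F/W$ has
Poincar\'e polynomial $1+2x^4+8x^6+55x^7$. The two classes in degree $4$,
which the zeta function does not detect, come from the top invariant class of
$G_{31}$.
\end{example}

\begin{rem}
Since $\C_t\otimes\det\cong\C_{-t}$, the theorem also describes the
$\zeta$-eigenspace in the $\det$-isotypic part of $H_*(F)$. Moreover, a
Shephard group has the same discriminant as its associated Coxeter
group~\cite{os88}, so the theorem gives $H_*(F/G)$ for all Shephard groups
$G$.
\end{rem}

We prove Theorem~\ref{th:main} in Section~\ref{sec:proof} and apply it to
Euler characteristics in Section~\ref{sec:ec}. The infinite family is the
subject of Section~\ref{sec:family}.

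\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Fix a root of unity $\zeta$, of order $e$. We attach to $\zeta$ a diagram of
affine spaces and compute its cohomology twice. The first computation
produces Salvetti's complex, and the second produces the arrangement of a
centralizer.

Let $S$ be a set of simple reflections, totally ordered. For $J\subseteq S$,
let $W_J$ be the parabolic subgroup generated by $J$, and let
$d_{J,1},\ldots,d_{J,n}$ be its degrees on $V$, including those equal to $1$.
Put
$$
a_J=\abs{\set{i:e\mid d_{J,i}}},\qquad b_J=\prod_{e\mid d_{J,i}}d_{J,i}.
$$
For $s\in J$, put $[J:s]=(-1)^{\abs{\set{s'\in J:s'<s}}}$.

\subsection{Salvetti's complex}
Let $q=(q_s)_{s\in S}$ be nonzero complex numbers, equal for conjugate
reflections. The Poincar\'e polynomial $W_J(q)$ is the sum of
$q_{s_1}\cdots q_{s_l}$ over the elements $s_1\cdots s_l$ of $W_J$, each
written as a reduced word. The quotient $W_J(q)/W_{J\setminus s}(q)$ is a
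polynomial in the $q_s$, and is evaluated as such.

\begin{theorem}[Salvetti~\cite{sal}, De Concini and
Salvetti~\cite{ds}]\label{th:sal}
The homology of $M/W$, with coefficients in the rank one local system on
which the standard generator attached to $s$ acts by $-q_s$, is that of the
complex with one basis element $\sigma_J$ of degree $\abs J$ for each
$J\subseteq S$, and
$$
\partial\sigma_J=\sum_{s\in J}[J:s]\,
\frac{W_J(q)}{W_{J\setminus s}(q)}\,\sigma_{J\setminus s}.
$$
\end{theorem}

For $\C_{-\zeta}$ all the $q_s$ equal $\zeta$. Let $L(a)$ be the complex of
rational vector spaces with basis $\set{J\subseteq S:a_J=a}$, graded by
$\abs J$, in which
$$
\partial J=\sum_{s\in J,\ a_{J\setminus s}=a}[J:s]\,(J\setminus s).
$$
The next observation is familiar from the explicit computations;
see~\cite{dps,pasa}.

\begin{lemma}\label{lem:split}
$H_k(M/W,\C_{-\zeta})\cong\bigoplus_a H_k(L(a))\otimes\C$.
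\end{lemma}
\begin{proof}
With a single variable $q$ we have
$$
(1-q)^nW_J(q)=\prod_i(1-q^{d_{J,i}})=(q-\zeta)^{a_J}u_J(q),
\qquad u_J(\zeta)\neq0.
$$
For $K\subset J$, the value of $W_J/W_K$ at $\zeta$ is therefore
$u_J(\zeta)/u_K(\zeta)$ if $a_K=a_J$, and zero otherwise. Pass to the basis
$\sigma_J/u_J(\zeta)$.
\end{proof}

\subsection{A diagram of fixed loci}
Scalars act on each quotient $V/W_J$. Let
$$
Y_J=\set{y\in V/W_J:\zeta y=y},\qquad Y=Y_S.
$$
Use basic invariants of $W_J$ as coordinates on $V/W_J$. Then $Y_J$ is cut
out by the coordinates whose degree is not divisible by $e$, so it is a
weighted affine space of dimension $a_J$. For $K\subseteq J$, the quotient
map restricts to a finite graded morphism $Y_K\to Y_J$. If $a_K=a_J$, this
morphism is surjective. Its degree is the limit at $1$ of the ratio of the
Hilbert series of the two coordinate rings, which is $b_J/b_K$.

Write $\pi_J:Y_J\to Y$. Define a complex of sheaves on $Y$ by
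$$
\cK^p=\bigoplus_{\abs J=n-p}(\pi_J)_*\Q,
$$
where the component of the differential from $J$ to $J\setminus s$ is $[J:s]$
times pullback. For a Zariski open set $O\subseteq Y$, let $\HH^i(O)$ be the
compactly supported hypercohomology of $\cK$ on $O$. As the $\pi_J$ are
finite, there is a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{p,i}=\bigoplus_{\abs J=n-p}H^i_c(\pi_J^{-1}O,\Q)
\;\Longrightarrow\;\HH^{p+i}(O).
\end{equation}

The maps $Y_K\to Y_J$ extend compatibly to the weighted projective closures
$\overline Y_J$. Thus $\HH^*(O)$ is the relative cohomology of the pair of
cubical diagrams $(\overline Y_J,\overline Y_J\setminus\pi_J^{-1}O)$. By
Deligne's theory (\cite[\S8]{del}, \cite[Chapter 5]{pest}), \eqref{eq:ss} is
a spectral sequence of mixed Hodge structures, and $\HH^i(O)\to\HH^i(Y)$ is a
morphism of mixed Hodge structures.

\begin{lemma}\label{lem:first}
The part of weight $2a$ in the associated graded of $\HH^{p+2a}(Y)$ is
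isomorphic to $H_{n-p}(L(a))$.
\end{lemma}
\begin{proof}
The group $H^*_c(Y_J,\Q)$ is spanned by the orientation class $\omega_J$,
which has degree and weight $2a_J$. Its pullback to $Y_K$ is
$(b_J/b_K)\omega_K$ if $a_K=a_J$, and zero otherwise. In the basis
$\omega_J/b_J$, the row $E_1^{*,2a}$ of \eqref{eq:ss} is therefore $L(a)$,
with $p=n-\abs J$. The odd rows vanish. Different rows have different
weights, so the spectral sequence degenerates at $E_2$.
\end{proof}

\subsection{Stalks}
The real reflecting hyperplanes divide $V_\R$ into relatively open cones,
which we call {\em faces}. Let $\Phi_J$ be the face of the fundamental chamber
whose points have stabilizer $W_J$; it has dimension $n-\abs J$. A face
{\em of type $J$} is a translate $g\Phi_J$. The closed fundamental chamber is
a product of half-lines, so we may orient the $\Phi_J$ in such a way that the
incidence number of $\Phi_J$ in $\Phi_{J\setminus s}$ is $[J:s]$. Translating
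these orientations by $W$ orients every face, without ambiguity, because
$W_J$ fixes $\Phi_J$ pointwise. For a closed union of faces $X$, let $C^*(X)$
be the rational cochain complex with these faces as basis. It computes
$H^*_c(X,\Q)$.

Let $y\in Y$ be the orbit of $v\in V$. The stabilizer $W_v$ is the pointwise
stabilizer of the real and imaginary parts of $v$, so it is generated by
reflections. Choose a closed chamber $D\subseteq V_\R$ for $W_v$, with
$D=V_\R$ if $W_v=1$. It is a union of faces, and it meets each $W_v$-orbit in
exactly one point.

The set $T=\set{g\in W:gv=\zeta v}$ is a coset of $W_v$. Its elements
normalize $W_v$, since $W_{\zeta v}=W_v$. As $W_v$ acts simply transitively
on its chambers, exactly one element $w\in T$ satisfies $wD=D$.

\begin{lemma}\label{lem:stalk}
The stalk $\cK_y$ is isomorphic to $C^*(D\cap Z_w)$.
\end{lemma}
\begin{proof}
The points of $V/W_J$ over $y$ are the orbits $W_Jgv$. Sending $W_Jgv$ to the
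$W_v$-orbit of $g^{-1}\Phi_J$ identifies them with the $W_v$-orbits of faces
of type $J$, and so with the faces $\Phi=g^{-1}\Phi_J$ of type $J$ that lie
in $D$.

The point $W_Jgv$ belongs to $Y_J$ if and only if $\zeta gv\in W_Jgv$. This
says that $T$ meets $g^{-1}W_Jg$, that is, that some element of $T$ fixes
$\Phi$ pointwise. Suppose $uwx=x$, with $u\in W_v$ and $x\in\Phi$. Then $x$
and $wx$ are points of $D$ in the same $W_v$-orbit, so $wx=x$. The condition
is therefore equivalent to $\Phi\subseteq Z_w$.

A face that meets $Z_w$ lies in it, so $D\cap Z_w$ is a closed union of
faces. We have shown that $\pi_J^{-1}(y)$ is the set of its faces of type
$J$. Under this identification, $Y_{J\setminus s}\to Y_J$ takes a face of
type $J\setminus s$ to its boundary face of type $J$. Our choice of
orientations then identifies the two differentials.
\end{proof}

Let $Y^\reg=Y\cap(M/W)$.

\begin{lemma}\label{lem:cone}
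The map $\HH^i(Y^\reg)\to\HH^i(Y)$ is an isomorphism for all $i$.
\end{lemma}
\begin{proof}
It is enough to show that $\cK_y$ is acyclic for $y\notin Y^\reg$. In this
case $W_v\neq1$. Average an interior point of $D$ over the powers of $w$.
The result is an interior point $x_0$ of $D$ that lies in $Z_w$. Since $D$ is
contained in a half-space, $-x_0\notin D$.

So the closed convex cone $D\cap Z_w$ contains $x_0$ but not $-x_0$. The
straight line homotopy to $x_0$ then contracts $(D\cap Z_w)\setminus\set0$
within itself. The link of the cone is thus nonempty and contractible, and
$H^*_c(D\cap Z_w,\Q)=0$. Now apply Lemma~\ref{lem:stalk}.
\end{proof}

\subsection{The regular locus}
If $\zeta$ is not regular, then $Y^\reg$ is empty. Otherwise fix a regular
pair $(w,\zeta)$, and put $C=C_W(w)$ and $z=\dim Z_w$.

\begin{lemma}\label{lem:second}
There is an isomorphism of mixed Hodge structures
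$$
\HH^{z+i}(Y^\reg)\cong H^i_c\bigl(M(w,\zeta),\Q\bigr)^{\eps_w}.
$$
\end{lemma}
\begin{proof}
For $v\in M$, at most one element of $W$ takes $v$ to $\zeta v$. By
Theorem~\ref{th:spr}(a), every orbit in $Y^\reg$ therefore meets
$M(w,\zeta)$. If $v$ and $gv$ both lie in $M(w,\zeta)$, then
$g^{-1}wg\,v=\zeta v$, so $g\in C$.

Let $\Sigma_J$ be the set of faces of type $J$ in $Z_w$. By the preceding
paragraph and the proof of Lemma~\ref{lem:stalk}, with $D=V_\R$, the rule
$(v,g^{-1}\Phi_J)\mapsto W_Jgv$ defines a bijection
$$
\bigl(M(w,\zeta)\times\Sigma_J\bigr)/C\longrightarrow\pi_J^{-1}Y^\reg.
$$
It is a finite morphism, hence a homeomorphism, and these maps are compatible
as $J$ varies. For $O=Y^\reg$, the first page of \eqref{eq:ss} is thus
$$
E_1^{p,i}=\bigl(H^i_c(M(w,\zeta),\Q)\otimes C^p(Z_w)\bigr)^C,
$$
with the differential of $C^*(Z_w)$. The cohomology of $C^*(Z_w)$ is the
orientation line of $Z_w$, in degree $z$, and $C$ acts on it by $\eps_w$.
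Taking $C$-invariants is exact. So $E_2$ is concentrated in the column $p=z$,
where it has the stated value.
\end{proof}

We can now find the homology of each $L(a)$. It lies in at most one degree.

\begin{proposition}\label{prop:rows}
If $\zeta$ is not regular, every $L(a)$ is acyclic. If $(w,\zeta)$ is a
regular pair and $a=a(e)-j$, then
$$
H_k(L(a))\cong
\begin{cases}
H^j\bigl(M(w,\zeta),\Q\bigr)^{\eps_w}&\text{if $k=\kappa(w)-j$,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{proposition}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:first} and~\ref{lem:cone}. For
the second, Poincar\'e duality shows that $H_c^{2a(e)-j}(M(w,\zeta))$ is dual
to $H^j(M(w,\zeta))$ as a $C$-module, and is pure of weight $2a(e)-2j=2a$.
The character $\eps_w$ is self-dual. By Lemmas~\ref{lem:cone}
and~\ref{lem:second}, the weight $2a$ occurs in $\HH^*(Y)$ only in degree
$$
z+2a(e)-j=(z+j)+2a,
$$
and there with multiplicity $\dim H^j(M(w,\zeta))^{\eps_w}$. Compare this
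with Lemma~\ref{lem:first}. We get $p=z+j$, and so $k=n-p=\kappa(w)-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The statements about $M/W$ follow from Lemma~\ref{lem:split} and
Proposition~\ref{prop:rows}. Part (a) for $F/W$ then follows
from~\eqref{eq:wang}. In case (b), let $P(x)$ and $Q(x)$ be the Poincar\'e
polynomials of $H_*(F/W)_{-\zeta}$ and $H^*(U(w,\zeta))^{\eps_w}$. By
\eqref{eq:decone} and~\eqref{eq:wang},
$$
(1+x)P(x)=x^{\kappa(w)}(1+x^{-1})\,Q(x^{-1}).
$$
Hence $P(x)=x^{\kappa(w)-1}Q(x^{-1})$.
\end{proof}

\section{Euler characteristics}\label{sec:ec}
\subsection{The coefficients of Denham and Lemire}
Let $\md$ be the set of orders of centres of centralizers of regular
elements. Its members are multiples of $\abs{Z(W)}$, which is itself a
member. For $d\in\md$, let $I_d$ be the permutation character of $\Gamma$ on
the cosets of the cyclic group generated by a regular pair of order $d$. The
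main theorem of~\cite{dele} is that
\begin{equation}\label{eq:dele}
\sum_k(-1)^k[H_k(F)]=\sum_{d\in\md}c_dI_d
\end{equation}
for certain integers $c_d$. The coefficient for $d=\abs{Z(W)}$ is
$\chi(U^\circ/W)$, where $U^\circ\subseteq U$ is obtained by removing all
proper eigenspaces of elements of $W$.

The $W$-invariant part of $I_d$ is the permutation character of $C_m$ on
$C_m/C_d$. So the Euler characteristic of $H_*(F/W)_t$ is the sum of the
$c_d$ for which $t^{m/d}=1$. Theorem~\ref{th:main} now gives a reciprocity
law for these coefficients:
\begin{equation}\label{eq:recip}
\sum_{\substack{d\in\md\\ (-\zeta)^{m/d}=1}}c_d=
(-1)^{\kappa(w)-1}\sum_j(-1)^j\dim H^j\bigl(U(w,\zeta)\bigr)^{\eps_w}
\end{equation}
if $(w,\zeta)$ is regular, while the left side is zero if $\zeta$ is not
regular. A relation between the zeta functions of discriminants and the
Poincar\'e polynomial of $W$, also involving a change of sign, goes back to
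Denef and Loeser~\cite{delo}.

The following is the real case of the vanishing theorem that is proved by
inspection in~\cite{dele}.

\begin{corollary}\label{cor:vanish}
If $W$ is irreducible of rank $n\geq3$, then no eigenvalue of the monodromy
on $H_*(F/W)$ has order $m/\abs{Z(W)}$. Consequently $\chi(U^\circ/W)=0$.
\end{corollary}
\begin{proof}
Let $h$ be the Coxeter number. It is the largest degree, and $m=nh$. Suppose
that $t$ is an eigenvalue of order $m/\abs{Z(W)}$. By
Theorem~\ref{th:main}(a), the order $e$ of $-t$ divides a degree.

If $Z(W)$ is trivial, then $t^{2e}=1$ gives $m\leq2e\leq2h$. Otherwise
$Z(W)=\set{\pm1}$ and all degrees are even, so ${\rm lcm}(2,e)$ divides a
degree. Then $m/2\leq{\rm lcm}(2,e)\leq h$. In both cases $n\leq2$, a
contradiction.

Finally, for $t$ of order $m/\abs{Z(W)}$, the only $d\in\md$ with $t^{m/d}=1$
is $d=\abs{Z(W)}$. So $\chi(U^\circ/W)$ is the Euler characteristic of
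$H_*(F/W)_t=0$.
\end{proof}

\subsection{Orbifold cohomology}\label{sec:orb}
A pair $(g,\zeta)\in\Gamma$ has a fixed point in $F$ exactly when it is
regular, with the monodromy normalized as in~\cite{dele}. By
Theorem~\ref{th:spr}(a), the sectors of the orbifold $[F/\Gamma]$ are thus
indexed by the regular $\zeta$, and the sector of $\zeta$ has underlying
space $U(w,\zeta)/C_W(w)$. Summing Theorem~\ref{th:main} over all eigenvalues
gives
$$
H_k(F/W)\cong\bigoplus_{\zeta\text{ regular}}
H^{\kappa(w)-1-k}\bigl(U(w,\zeta)/C_W(w),\eps_w\bigr).
$$
In other words, the homology of $F/W$ is the orbifold cohomology of
$[F/\Gamma]$, twisted by the characters $\eps_w$ and regraded. The
decomposition into eigenspaces on one side is the decomposition into sectors
on the other.

The untwisted orbifold Euler characteristic is $\sum_d dc_d$,
by~\cite{dele}. For $E_8$, the sum in \eqref{eq:dele} is
$I_{30}+I_{24}+I_{20}-I_{12}-I_{10}-I_8$, so this number is $44$.
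Example~\ref{ex:e8} gives $\chi(F/W)=-44$, as it should: the only twisted
sector is that of $\zeta=1$, whose Euler characteristic is zero with or
without the twist.

\section{The infinite family}\label{sec:family}
Let $G=G(r,p,n)$, with $p\mid r$, $r\geq2$ and $n\geq3$. Put
$$
u=(x_1\cdots x_n)^{r/p},\qquad \Delta=\prod_{i<j}(x_i^r-x_j^r)^2.
$$
Up to a scalar, the invariant polynomials whose zero set is the reflection
arrangement are $f=u^\lambda\Delta^\mu$. Here $\mu\geq1$, and $\lambda\geq1$
if $p<r$, while $\lambda=0$ if $p=r$. These are the unreduced discriminant
polynomials of~\cite{dele}. In this section $F=f^{-1}(1)$.

For $q$ a root of unity of order $e$ and $\eta\in\C^*$, define power series
in $s$ and $y$ by
$$
A_q=\begin{cases}1+ys&\text{if $e=1$,}\\[4pt]
\dfrac{(1+ys)(1+ys^e)}{1-y^2s^e}&\text{if $e>1$,}\end{cases}
$$
$$
B_{q,\eta}=\begin{cases}
1&\text{if $\eta^e\neq1$,}\\[4pt]
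\dfrac{1+ys^e}{1-s^e}&\text{if $\eta=q$,}\\[10pt]
\dfrac{(1+ys^e)\bigl(1+(1+y)s^j+ys^e\bigr)}{(1-s^e)(1-y^2s^e)}
&\text{if $\eta=q^{1-j}$, $1\leq j<e$.}
\end{cases}
$$

\begin{theorem}\label{th:family}
Let $t$ be a root of unity and $q=-t^\mu$. Then
$$
(1+y)\sum_k\dim H_k(F/G)_t\;y^{n-1-k}
$$
is the coefficient of $s^n$ in
$$
\sum_{\eta^p=t^\lambda}B_{q,\eta}\quad\text{if $p<r$},\qquad\text{and in}
\qquad A_q+\sum_{\eta^p=1,\ \eta\neq1}B_{q,\eta}\quad\text{if $p=r$}.
$$
\end{theorem}

Let $X_n$ be the space of monic polynomials of degree $n$ with distinct
roots, and $X_n^*\subset X_n$ the subspace where the constant term is nonzero.
Let $\C_{-q,\eta}$ be the local system on $X_n^*$ with monodromy $-q$ around
the discriminant and $\eta$ around the vanishing locus of the constant term.
The next lemma concerns the Artin groups of types $A$ and $B$, whose twisted
cohomology is computed in~\cite{dps,cms}. We include a short proof in the
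language of bar complexes, for which see~\cite{etw}.

\begin{lemma}\label{lem:AB}
For $n\geq1$, the dimensions of $H_{n-i}(X_n,\C_{-q})$ and
$H_{n-i}(X_n^*,\C_{-q,\eta})$ are the coefficients of $y^is^n$ in $A_q$ and
$B_{q,\eta}$, respectively.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the graded algebra with basis $\xi_0,\xi_1,\ldots$, and $N$
the graded module with basis $v_0,v_1,\ldots$, in which
$$
\xi_a\xi_b=\binom{a+b}{a}_{\!q}\xi_{a+b},\qquad
v_a\xi_b=\binom{a+b}{a}_{\!q}\prod_{l=a}^{a+b-1}(1-\eta q^l)\,v_{a+b}.
$$
Subsets of $S$ correspond to compositions of $n$ in type $A_{n-1}$, and to
compositions whose first part may be zero in type $B_n$. The structure
constants above are the corresponding quotients of Poincar\'e polynomials.
So the duals of the complexes in Theorem~\ref{th:sal} are the degree $n$
parts of the reduced bar complexes. The two dimensions are therefore those
of $\Tor^\Lambda_i(\C,\C)_n$ and $\Tor^\Lambda_i(N,\C)_n$.

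By the $q$-Lucas theorem, $\Lambda=\C[\xi_1]/(\xi_1^e)\otimes\C[\xi_e]$ if
$e>1$, and $\Lambda=\C[\xi_1]$ if $e=1$. Over $\C[\xi_1]/(\xi_1^e)$, a cyclic
module of length $j<e$ generated in degree zero has a periodic minimal
resolution, with Poincar\'e series $(1+ys^j)/(1-y^2s^e)$. The trivial module
over $\C[\xi_e]$ has Poincar\'e series $1+ys^e$. This gives $A_q$.

If $\eta^e\neq1$, no factor $1-\eta q^l$ vanishes, and $N$ is free on $v_0$.
Otherwise write $\eta=q^{1-j}$ with $1\leq j\leq e$. Then $\xi_e$ acts on $N$
by zero, and $v_a\xi_1=0$ exactly when $a+1\equiv0$ or $j\pmod e$. So $N$ is
the sum, over $c\geq0$, of a cyclic module of length $j$ generated in degree
$ce$ and one of length $e-j$ generated in degree $ce+j$. When $j=e$, the
second is zero and the first is free over the truncated factor. Adding the
Poincar\'e series gives $B_{q,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
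As in \eqref{eq:wang}, the polynomial in the statement is
$\sum_k\dim H_k(M/G,\C_t)\,y^{n-k}$, where $\C_t$ is now pulled back along
$f$. The coefficients of $\prod_i(T-x_i^r)$ together with $u$ generate the
invariants of $G$, and the constant term is $\pm u^p$.

If $p<r$, this exhibits $M/G$ as a $p$-fold cyclic cover of $X_n^*$. The
direct image of $\C_t$ is the sum of the $\C_{-q,\eta}$ with
$\eta^p=t^\lambda$.

If $p=r$, then $M/G$ is a $p$-fold cyclic cover of $X_n$, branched along the
smooth divisor $X_n\setminus X_n^*$. The direct image of $\C_t$ is the sum of
$\C_{-q}$ and the extensions by zero of the $\C_{-q,\eta}$ with $\eta^p=1$
and $\eta\neq1$. For these $\eta$ the monodromy around the divisor is
nontrivial, so extension by zero agrees with the derived direct image. Each
such summand thus has the cohomology of $\C_{-q,\eta}$ on $X_n^*$.

All these local systems are unitary, so their homology and cohomology have
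the same dimensions. Lemma~\ref{lem:AB} completes the proof.
\end{proof}

\begin{example}
The two theorems overlap in type $D_4=G(2,2,4)$. Let $\zeta$ have order $4$.
The centralizer is $G(4,2,2)$, which has three orbits of hyperplanes, and
$\kappa(w)=4$. By Theorem~\ref{th:main}, $-\zeta$ has multiplicity $1$ on
$H_3(F/W)$ and $2$ on $H_2(F/W)$. In agreement with this, the coefficient of
$s^4$ in $A_\zeta+B_{\zeta,-1}$ is $(y+y^2)+(1+y)^2=(1+y)(1+2y)$.
\end{example}

\section{Concluding remarks}
The real structure enters the proof of Theorem~\ref{th:main} twice, through
Salvetti's complex and through the chambers of Lemma~\ref{lem:cone}. Some
such hypothesis is needed. Take $G=G(3,3,6)$ and $w$ a scalar $\zeta$ of
order $3$. Theorem~\ref{th:family} shows that $H_2(F/G)_{-\zeta}\neq0$, and,
with $t=1$, that $H^3(U)^G=0$. It would be interesting to find a formula that
covers all complex groups. In rank at least three, the exceptional groups not
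reached here are $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and
$G_{34}$; machine computations for them are reported in~\cite{cama,mar,gar}.

The isotypic component of $H_*(F)$ for a nonlinear representation $\tau$ is
also computed by a complex of Salvetti's. Its differentials involve the
operators $\sum_g t^{l(g)}\tau(g)$, summed over minimal coset
representatives, in place of quotients of Poincar\'e polynomials. We know no
diagram of varieties that realizes these operators, and the determination of
those components remains open.

\end{document}
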